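\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,margin=3truecm]{geometry}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Sy}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\Co}{\mathfrak C}
\newcommand{\eps}{\varepsilon}
\newcommand{\wconv}{\rightharpoonup}
\newcommand{\rnd}{\R^{Nd}}
\newcommand{\Pis}{\Pi_{\mathrm{sym}}}

\title[A short proof of the semiclassical limit of DFT]{Ordered transport plans and a short proof of the semiclassical limit of Density Functional Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

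\begin{document}

\begin{abstract}
We give a short, self-contained proof that the Hohenberg--Kohn functional converges, as $\hbar\to0$, to the multimarginal optimal transport problem with Coulomb cost. It covers bosons and fermions at once, in every dimension and for every number of particles, and it includes the $\Gamma$-convergence. The main observation is that a small change of a transport plan, which leaves the marginals untouched, keeps the particles apart along one fixed direction. A bosonic wave function then becomes fermionic after multiplication by a sign.
\end{abstract}

\maketitle

\section{Introduction and main result}

Consider $N\ge2$ particles of unit mass in $\R^d$, $d\ge1$, with positions $X=(x_1,\dots,x_N)$ and spins $\alpha=(\alpha_1,\dots,\alpha_N)\in\Z_2^N$. Their state is a function $\psi\in H^1((\R^d\times\Z_2)^N)$ with $\|\psi\|_{L^2}=1$. We write $\Sy$ for the states which are symmetric under permutations of the pairs $(x_i,\alpha_i)$ (bosons), and $\A$ for the antisymmetric ones (fermions). In both cases the law of the positions,
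\[
 P_\psi=\sum_{\alpha}|\psi(X,\alpha)|^2\,dX,
\]
is permutation invariant. Its $N$ marginals coincide with a probability density $\rho_\psi$ on $\R^d$. The kinetic and the interaction energy are
\[
 T_\hbar(\psi)=\frac{\hbar^2}{2}\sum_\alpha\int|\nabla\psi|^2\,dX,\qquad
 V_{ee}(\psi)=\int c\,dP_\psi,\qquad
 c(X)=\sum_{i<j}\frac1{|x_i-x_j|}.
\]

The energy due to an external potential depends on $\psi$ only through $\rho_\psi$. Density Functional Theory therefore looks for the ground state by first minimizing at fixed density. Following Levy and Lieb (see \cite{Lieb}), for $\rho$ in
\[
 H=\Big\{\rho\ge0 \ :\ \int\rho=1,\ \sqrt\rho\in H^1(\R^d)\Big\}
\]
and for $\W=\Sy$ or $\W=\A$, the Hohenberg--Kohn functional is
\[
 F^\W_\hbar(\rho)=\inf\{T_\hbar(\psi)+V_{ee}(\psi)\ :\ \psi\in\W,\ \rho_\psi=\rho\}.
\]
Its classical counterpart \cite{Seidl,BDG,CFK13} is a transport problem. Let $\Pi(\rho)$ be the set of probability measures on $\rnd$ whose $N$ marginals equal $\rho$, and put
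\[
 C(\rho)=\inf_{P\in\Pi(\rho)}\Co(P),\qquad \Co(P)=\int c\,dP .
\]

\begin{thm}\label{main}
For every $d\ge1$, $N\ge2$ and $\rho\in H$,
\[
 \lim_{\hbar\to0}F^\Sy_\hbar(\rho)=\lim_{\hbar\to0}F^\A_\hbar(\rho)=C(\rho).
\]
\end{thm}

The corresponding $\Gamma$-convergence is Theorem \ref{gamma} below.

The contribution of this note is the proof. Cotar, Friesecke and Kl\"uppelberg \cite{CFK13} treated $N=2$. Bindini and De Pascale \cite{BD} obtained the limit and the $\Gamma$-convergence for any number of bosons, and for $N=2,3$ fermions in dimension $d\le4$, by means of explicit spin constructions. Lewin \cite{Lewin} treated any number of fermions for the relaxed functional in which mixed states are allowed. Both papers rely on the theorem of \cite{BCD} that optimal plans avoid a neighbourhood of the diagonals. For pure fermionic states and every $N$, the result was proved in \cite{CFK18}, where it is stated for $d=3$. There the density is disturbed and repaired twice. The first repair follows a smoothing and needs a theorem on the preservation of Sobolev regularity. The second follows the insertion of nodes and uses the Harriman--Lieb representation of densities.

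Our argument deals with the nodes first, while the plan is still a measure and no regularity has to be preserved. It has three steps, none of which changes the density.
\begin{enumerate}
\item We modify the plan slightly, so that for some unit vector $e$ the numbers $x_1\cdot e,\dots,x_N\cdot e$ stay at a positive distance from each other.
\item We regularize it with a partition of unity and take the square root. This is a bosonic state.
\item We multiply by the sign of the permutation which orders $x_1\cdot e,\dots,x_N\cdot e$. This is a fermionic state with the same law of positions.
\end{enumerate}
Step (1) removes the singularity of the cost and the obstacle to antisymmetry at the same time. We need neither spin, nor Slater determinants, nor any property of optimal plans, and we use only textbook facts on measures and Sobolev functions.

Several ingredients are borrowed. Step (3) is Girardeau's one-dimensional Bose--Fermi map \cite{Gir}, whose use for this problem when $d=1$ is noted in \cite{Lewin}. Step (2) is a discrete form of the regularization of \cite{BD}, with the kinetic energy computed as in \cite{Lewin}. It is also a smooth form of the block approximation of \cite{CDPS}. As for step (1), replacing the part of a plan near the diagonals by another measure with the same marginals occurs in \cite{BD}, and reserving a little mass to absorb a remainder occurs in \cite{GKR}. Coupling pieces of equal mass comes from the one-dimensional theory \cite{Seidl,CDD}. What is new, to our knowledge, is the density of plans separated along a single direction (Proposition \ref{separation}), and its use to apply Girardeau's map in every dimension.

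\begin{rmk}
For $d\ge3$ there is no continuous antisymmetric function of modulus one on the set of configurations of distinct points, by the Borsuk--Ulam theorem \cite{Lewin}. Step (1) avoids this obstruction: it confines the plan to $N!$ convex sets at a positive distance from each other, and the sign is constant on each of them.
\end{rmk}

\section{Tools: $\Gamma$-convergence and separated measures}

\subsection{Tight convergence and $\Gamma$-convergence}

We equip $\Pi(\rho)$ with the tight convergence $\wconv$, that is, convergence of the integrals of bounded continuous functions. It suffices to test it on bounded Lipschitz functions. Functionals $G_\hbar$ on $\Pi(\rho)$ are said to $\Gamma$-converge to $G$ if, for every $P\in\Pi(\rho)$,
\begin{itemize}
\item $\liminf_{\hbar\to0} G_\hbar(P_\hbar)\ge G(P)$ whenever $P_\hbar\wconv P$;
\item $\limsup_{\hbar\to0} G_\hbar(P_\hbar)\le G(P)$ for some family $P_\hbar\wconv P$.
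\end{itemize}

A measure on $\rnd$ is \emph{symmetric} if it is invariant under permutations of $x_1,\dots,x_N$. Its \emph{symmetrization} is the average of its images under these permutations. Let $\Pis(\rho)$ be the set of symmetric elements of $\Pi(\rho)$. Symmetrization does not change the cost, so
\begin{equation}\label{sym}
 C(\rho)=\inf_{P\in\Pis(\rho)}\Co(P).
\end{equation}
We write $\|\cdot\|$ for the total variation norm of a measure.

\subsection{Measures separated along a direction}

\begin{defi}
Given a unit vector $e\in\R^d$, let
\[
 g(X)=g_e(X)=\min_{i<j}|(x_i-x_j)\cdot e|.
\]
A measure on $\rnd$ is \emph{$\delta$-separated} (along $e$) if it is concentrated on $\{g\ge\delta\}$. A \emph{slab} of width $\beta$ is a set $\{x\in\R^d: a<x\cdot e\le a+\beta\}$.
\end{defi}

\begin{lmm}\label{direction}
If $P\in\Pi(\rho)$ and $\Co(P)<\infty$, there is a unit vector $e$ such that $g_e>0$ $P$-almost everywhere.
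\end{lmm}

\begin{proof}
For $P$-almost every $X$ the points $x_i$ are distinct. For such an $X$ we have $g_e(X)>0$ for almost every $e$ in the unit sphere (for both $e=\pm1$ if $d=1$). Apply Fubini's theorem.
\end{proof}

\begin{lmm}\label{slabs}
Fix $e$, and let $\sigma$ be an absolutely continuous measure on $\R^d$ of mass $m\in(0,\infty)$. Suppose that every slab of width $\beta$ has $\sigma$-mass less than $m/(2N)$. Then there is a symmetric $\beta$-separated measure $R$ on $\rnd$ whose marginals all equal $\sigma$.
\end{lmm}

\begin{proof}
The function $a\mapsto\sigma(\{x\cdot e\le a\})$ is continuous. Hence we can choose $-\infty=a_0<a_1<\dots<a_{2N}=+\infty$ so that each set $S_j=\{a_{j-1}<x\cdot e\le a_j\}$ has mass $m/(2N)$. The hypothesis forces $a_j-a_{j-1}>\beta$. Let $\sigma_j=\frac{2N}{m}\,\sigma|_{S_j}$, a probability measure, and let $R$ be the symmetrization of
\[
 \frac m2\,\big(\sigma_1\otimes\sigma_3\otimes\dots\otimes\sigma_{2N-1}
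 \;+\;\sigma_2\otimes\sigma_4\otimes\dots\otimes\sigma_{2N}\big).
\]
Each marginal of $R$ is $\frac m{2N}\sum_j\sigma_j=\sigma$. Between two different sets $S_j$ with indices of the same parity lies a whole third one, so $R$ is $\beta$-separated.
\end{proof}

\section{The $\Gamma$-convergence theorem and the proof of Theorem \ref{main}}

Fix $\rho\in H$. For $P\in\Pi(\rho)$ and $\W\in\{\Sy,\A\}$ define, with $\inf\emptyset=+\infty$,
\[
 \F^\W_\hbar(P)=\inf\{T_\hbar(\psi)+V_{ee}(\psi):\psi\in\W,\ P_\psi=P\}.
\]
Let $\Co_\Sy(P)=\Co(P)$ if $P$ is symmetric, and $\Co_\Sy(P)=+\infty$ otherwise.

\begin{thm}\label{gamma}
For every $d\ge1$, $N\ge2$ and $\rho\in H$, the functionals $\F^\Sy_\hbar$ and $\F^\A_\hbar$ are equicoercive on $\Pi(\rho)$, and both $\Gamma$-converge to $\Co_\Sy$ as $\hbar\to0$.
\end{thm}

\subsection{Compactness and the lower bound}\label{lower}

The set $\Pi(\rho)$ is closed, and it is tight because its marginals are fixed. By Prokhorov's theorem it is compact, which gives equicoercivity.

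Since $T_\hbar\ge0$ and every $P_\psi$ is symmetric, we have $\F^\W_\hbar\ge\Co_\Sy$. Moreover $\Co_\Sy$ is lower semicontinuous, because symmetry passes to tight limits and $\Co$ is the supremum over $n$ of the continuous functionals $P\mapsto\int\min(c,n)\,dP$. The $\Gamma$-$\liminf$ inequality follows.

\subsection{Separating the particles}

We want to remove the part of a plan where $g$ is small and to rearrange it by Lemma \ref{slabs}. That part alone might have its marginal in a very thin slab. We therefore remove with it a small multiple of the whole plan.

\begin{prop}\label{separation}
Let $P\in\Pis(\rho)$ with $\Co(P)<\infty$. There are a unit vector $e$ and $\beta>0$ with the following property. For every $t\in(0,1)$ there are $\delta\in(0,\beta]$ and a $\delta$-separated plan $Q\in\Pis(\rho)$ such that
\[
 \|Q-P\|\le4t,\qquad \Co(Q)\le\Co(P)+\frac{N^2t}{\beta}.
\]
\end{prop}

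\begin{proof}
Take $e$ from Lemma \ref{direction}. The distribution function of $x\cdot e$ under $\rho$ is uniformly continuous, so there is $\beta>0$ such that every slab of width $\beta$ has $\rho$-mass less than $1/(4N)$. Given $t$, choose $\delta\in(0,\beta]$ with $P(\{g<\delta\})\le t/(4N)$, and split
\[
 P=(1-t)P|_{\{g\ge\delta\}}+L,\qquad L=tP+(1-t)P|_{\{g<\delta\}}.
\]
Both parts are symmetric. The mass $m$ of $L$ lies in $[t,2t]$, and its marginals all equal one measure $\sigma\le\rho$. For every slab $S$ of width $\beta$,
\[
 \sigma(S)\le t\rho(S)+P(\{g<\delta\})<\frac t{2N}\le\frac m{2N}.
\]
Let $R$ be the measure given by Lemma \ref{slabs}, and put
\[
 Q=(1-t)P|_{\{g\ge\delta\}}+R .
\]
Since $R$ and $L$ have the same marginals, $Q\in\Pis(\rho)$. It is $\delta$-separated, and $\|Q-P\|=\|R-L\|\le2m\le4t$. Finally $c\le N^2/(2\beta)$ on $\{g\ge\beta\}$, so $\Co(R)\le N^2t/\beta$.
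\end{proof}

\subsection{Regularization with fixed marginals}

\begin{prop}\label{smoothing}
Let $Q\in\Pis(\rho)$ and $\eps>0$. There is a symmetric function $\varphi\ge0$ in $H^1(\rnd)$ such that
\begin{itemize}
\item[(i)] $\varphi^2\,dY\in\Pi(\rho)$;
\item[(ii)] some coupling $\gamma$ of $Q$ and $\varphi^2\,dY$ is concentrated on the pairs $(X,Y)$ with $|x_i-y_i|\le\eps$ for all $i$.
\end{itemize}
\end{prop}

\begin{proof}
Take a real function $\zeta\in C_c^\infty(\R^d)$, not identically zero, whose support has diameter at most $\eps$. For small $h>0$ the translates $\zeta_k=\zeta(\cdot-hk)$, $k\in\Z^d$, have no common zero. The functions $\chi_k=\zeta_k/(\sum_l\zeta_l^2)^{1/2}$ form a locally finite family with $\sum_k\chi_k^2=1$. The sum $\sum_k|\nabla\chi_k|^2$ is continuous and periodic, hence bounded. Put
\[
 m_k=\int\chi_k^2\rho,\qquad u_k=\frac{\chi_k\sqrt\rho}{\sqrt{m_k}}\in H^1(\R^d)\qquad(u_k=0\text{ if }m_k=0).
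\]
For $K=(k_1,\dots,k_N)\in(\Z^d)^N$ let
\[
 Q_K=\prod_i\chi_{k_i}(x_i)^2\;Q,\qquad p_K=Q_K(\rnd),\qquad U_K(Y)=\prod_iu_{k_i}(y_i).
\]
Then $\sum_KQ_K=Q$. Since the $i$-th marginal of $Q$ is $\rho$,
\begin{equation}\label{weights}
 \sum_{K:\,k_i=k}p_K=m_k\qquad\text{for all $i$ and $k$.}
\end{equation}
From now on we sum only over those $K$ with $p_K>0$. For them, \eqref{weights} shows that all the factors of $U_K$ have $L^2$ norm one. Define
\[
 \varphi=\Big(\sum_Kp_KU_K^2\Big)^{1/2},\qquad
 \gamma=\sum_KQ_K\otimes\big(U_K^2\,dY\big).
\]
Since $Q$ is symmetric, $p_K$ does not change when the entries of $K$ are permuted, so $\varphi$ is symmetric. By \eqref{weights}, each marginal of $\varphi^2$ is $\sum_km_ku_k^2=\sum_k\chi_k^2\rho=\rho$, which is (i). The measure $\gamma$ couples $Q$ with $\varphi^2\,dY$, and in its $K$-th term both $x_i$ and $y_i$ lie in the support of $\chi_{k_i}$. This is (ii).

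On each ball, $\varphi$ is the Euclidean norm of a vector of finitely many $H^1$ functions $\sqrt{p_K}\,U_K$. The norm is $1$-Lipschitz, so $\varphi\in H^1_{\rm loc}$ and $|\nabla\varphi|^2\le\sum_Kp_K|\nabla U_K|^2$. Using \eqref{weights} and then $\sum_k\chi_k\nabla\chi_k=0$, we get
\begin{align*}
 \int|\nabla\varphi|^2&\le\sum_Kp_K\sum_i\int|\nabla u_{k_i}|^2
 =N\sum_k\int|\nabla(\chi_k\sqrt\rho)|^2\\
 &=N\int\Big(|\nabla\sqrt\rho|^2+\rho\sum_k|\nabla\chi_k|^2\Big)<\infty.\qedhere
\end{align*}
\end{proof}

\subsection{Bosonic and fermionic wave functions}

\begin{prop}\label{states}
Let $P\in\Pis(\rho)$ with $\Co(P)<\infty$. For $t\in(0,1)$ there are $\psi^\Sy_t\in\Sy$ and $\psi^\A_t\in\A$ with the same law of positions $P_t\in\Pi(\rho)$, such that
\[
 P_t\wconv P\quad\text{as }t\to0,\qquad\limsup_{t\to0}\Co(P_t)\le\Co(P).
\]
\end{prop}

\begin{proof}
Take $e$, $\beta$, $\delta$ and $Q$ from Proposition \ref{separation}; recall that $e$ and $\beta$ do not depend on $t$. Apply Proposition \ref{smoothing} to $Q$ with $\eps=t\delta/4$, and let $P_t=\varphi^2\,dY$.

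For $\gamma$-almost every $(X,Y)$ we have $g(X)\ge\delta$, and $y_i-y_j$ differs from $x_i-x_j$ by at most $t\delta/2$. Therefore
\[
 g(Y)\ge\frac\delta2,\qquad|y_i-y_j|\ge\Big(1-\frac t2\Big)|x_i-x_j|\quad(i\ne j).
\]
The first inequality shows that $\varphi=0$ almost everywhere on $\{g<\delta/2\}$. The second gives
\[
 \Co(P_t)\le\frac{\Co(Q)}{1-t/2}\le\frac{\Co(P)+N^2t/\beta}{1-t/2}.
\]
Also $|X-Y|\le\sqrt N\,\eps\le\sqrt N\beta t$ almost everywhere for $\gamma$, so for every bounded Lipschitz $f$
\[
 \Big|\int f\,dP_t-\int f\,dP\Big|\le\sqrt N\beta t\operatorname{Lip}(f)+4t\|f\|_\infty .
\]
This proves both assertions about $P_t$.

Now let $\theta(s)=\max\{-1,\min\{1,2s/\delta\}\}$ and
\[
 \Theta(Y)=\prod_{i<j}\theta\big((y_i-y_j)\cdot e\big).
\]
The function $\Theta$ is bounded and Lipschitz, so $\Theta\varphi\in H^1(\rnd)$. It is antisymmetric: since $\theta$ is odd, a permutation of the variables rearranges the factors and produces one change of sign for each inversion. Finally $|\Theta|=1$ on $\{g\ge\delta/2\}$, so $(\Theta\varphi)^2=\varphi^2$ almost everywhere. It remains to put all the particles in the same spin state:
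\[
 \psi^\Sy_t(Y,\alpha)=\varphi(Y)\,\mathbf 1_{\{\alpha=0\}},\qquad
 \psi^\A_t(Y,\alpha)=\Theta(Y)\varphi(Y)\,\mathbf 1_{\{\alpha=0\}}.\qedhere
\]
\end{proof}

\subsection{The upper bound and the end of the proofs}

Let $\W$ be either $\Sy$ or $\A$.

\begin{proof}[Proof of Theorem \ref{gamma}]
After Subsection \ref{lower}, only the $\Gamma$-$\limsup$ inequality is left. If $\Co_\Sy(P)=+\infty$, take $P_\hbar=P$. Otherwise let $\psi_n=\psi^\W_{1/n}$, $n\ge2$, be given by Proposition \ref{states}. For small $\hbar$, let $n(\hbar)$ be the largest $n\le1/\hbar$ with $\|\nabla\psi_n\|_{L^2}^2\le1/\hbar$. Each fixed $n$ meets these conditions once $\hbar$ is small enough, so $n(\hbar)\to\infty$. Hence $P_{1/n(\hbar)}\wconv P$, and
\[
 \limsup_{\hbar\to0}\F^\W_\hbar(P_{1/n(\hbar)})
 \le\limsup_{\hbar\to0}\Big(\frac\hbar2+\Co(P_{1/n(\hbar)})\Big)\le\Co(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
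If $\rho_\psi=\rho$ then $P_\psi\in\Pi(\rho)$, so $F^\W_\hbar(\rho)\ge C(\rho)$. Conversely, let $P\in\Pis(\rho)$ have finite cost, and use $\psi^\W_t$ as a trial state. For fixed $t$ we have $T_\hbar(\psi_t^\W)\to0$, whence
\[
 \limsup_{\hbar\to0}F^\W_\hbar(\rho)\le\Co(P_t).
\]
Let $t\to0$, take the infimum over $P$, and use \eqref{sym}.
\end{proof}

\begin{rmk}
The limit $C(\rho)$ is finite, by Lemma \ref{slabs} with $\sigma=\rho$ and $\beta$ small. The trial states are real and have a single nonzero spin component, so both theorems hold for spinless particles and for any number of spin states. If $\rho_{\psi_\hbar}=\rho$ and $T_\hbar(\psi_\hbar)+V_{ee}(\psi_\hbar)\to C(\rho)$, then by Subsection \ref{lower} the plans $P_{\psi_\hbar}$ have limit points, and all of these are optimal. We do not address the rate of convergence; for mixed states an error of order $\hbar$ is proved in \cite{Lewin}.
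\end{rmk}

\end{document}
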